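\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

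\title{Unrectifiable spaces that are minimal in looking down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-integer $p>0$ we give a purely unrectifiable BPI space of dimension $p$ that is minimal in looking down. This answers a question of Li and Schul. The examples include the middle-thirds Cantor set and the self-similar Laakso spaces of dimension less than $2$. Each of their Lipschitz images of positive measure, in any metric space, can be mapped back onto a set of positive measure.

We also find all minimal spaces in two classical families. A self-similar set with the open set condition is minimal if and only if either it is rectifiable, or it has dimension less than $1$ and its contraction ratios are integer powers of one number. A homogeneous group is minimal if and only if it is a normed space.
\end{abstract}

\maketitle

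\section{Introduction}

Lipschitz images of Euclidean space can be mapped back to Euclidean space.

\begin{lemma}[Kirchheim \cite{Kir}]\label{l:kirchheim}
Let $A\subset\R^p$ be closed, $Y$ a metric space, and $f:A\to Y$ Lipschitz with $\cH^p(f(A))>0$. Then there are a compact $F\subset f(A)$ and a Lipschitz $g:F\to\R^p$ with $\cH^p(g(F))>0$.
\end{lemma}

Indeed, Kirchheim shows that $f$ is biLipschitz on a set of positive measure, and one inverts it there. We say that an Ahlfors $p$-regular space $X$ has the \emph{return property} if the lemma holds with $X$ in place of $\R^p$. Rectifiable spaces have it, by the same argument. Li and Schul \cite{LS} proved that this argument works for no other space: an unrectifiable $X$ always has a subset carrying a Lipschitz map with positive measure image and no biLipschitz pieces. Whether the conclusion can survive without biLipschitz pieces was left open.

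The question belongs to the theory of David and Semmes \cite{DS}. An Ahlfors $p$-regular space is a \emph{BPI space} if any two balls, rescaled to radius $1$, contain closed subsets of measure at least $\theta$ that are $C$-biLipschitz equivalent, with $\theta>0$ and $C$ fixed. For BPI spaces of dimension $p$, one says that $X$ \emph{looks down on} $Y$ if some Lipschitz map from a closed subset of $X$ to $Y$ has image of positive $\cH^p$-measure. The most primitive geometries in this order are the spaces $X$ that are \emph{minimal in looking down}, meaning that every BPI space on which $X$ looks down also looks down on $X$. This is the definition of \cite{LDLR,JR,LS}. (As noted in \cite{JR}, the one in \cite{DS} is more restrictive.) The return property implies minimality.

David and Semmes asked whether the Heisenberg group and products of snowflaked lines are minimal. They are not, by Le Donne, Li and Rajala \cite{LDLR} and by Joseph and Rajala \cite{JR}. Li and Schul \cite[Section 1]{LS} then asked whether every minimal BPI space is rectifiable. Our main result is that the answer is negative.

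\begin{theorem}\label{th:main}
For every non-integer $p>0$ there is a compact, purely unrectifiable BPI space of dimension $p$ that has the return property. In particular, it is minimal in looking down.
\end{theorem}

The examples are explicit. For integers $k\ge0$, $M\ge2$ and for $0<\lambda\le\frac12$, we define in Section \ref{s:prelim} a BPI space $\bL(k,M,\lambda)$. It is obtained by gluing copies of $[0,1]^k$, indexed by a Cantor set of dimension $s=\log M/\log(1/\lambda)$, along walls. Its dimension is $k+s$. Up to biLipschitz equivalence, $\bL(0,2,\frac13)$ is the middle-thirds Cantor set, and the spaces $\bL(1,2,\frac1m)$ with $m\geq 3$ are among those of Laakso \cite{Laa}, which support a Poincar\'e inequality.

\begin{theorem}\label{th:laakso}
If $s<1$, then $\bL(k,M,\lambda)$ has the return property. If $s\ge1$ and $k\ge1$, then it is not minimal in looking down.
\end{theorem}

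\begin{proof}[Proof of Theorem \ref{th:main}]
Take $k=\lfloor p\rfloor$, $M=2$ and $\lambda=2^{-1/(p-k)}$. The space is purely unrectifiable because $p$ is not an integer.
\end{proof}

It is then natural to ask which of the standard BPI spaces are minimal. For self-similar sets the answer is partly arithmetic.

\begin{theorem}\label{th:selfsim}
Let $E\subset\R^P$ be a self-similar set of dimension $p>0$ satisfying the open set condition. Then $E$ is minimal in looking down if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $E$ is $p$-rectifiable;
\item $p<1$ and the contraction ratios are all integer powers of one number.
\end{enumerate}
In both cases $E$ has the return property.
\end{theorem}

The next theorem covers all Carnot groups and contains the non-minimality theorems of \cite{LDLR} and \cite{JR}.

\begin{theorem}\label{th:groups}
A homogeneous group with a homogeneous distance is minimal in looking down if and only if it is a normed vector space.
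\end{theorem}

We briefly describe the proofs. The map $g$ in Theorem \ref{th:laakso} makes no attempt to invert $f$. Since $s<1$, at each scale $f$ can join the copies of $[0,1]^k$ only into clusters of bounded size. We pack these clusters into bins indexed by the cylinders of the Cantor set, and repack whenever we cross a wall. The bins are filled exactly, so no error accumulates over the scales. The clusters are related to the Lipschitz light maps of Cheeger and Kleiner \cite{CK}.

When $k=0$, regrouping pieces according to their measure is familiar from the Lipschitz classification of Cantor sets; see for example Xi and Xiong \cite{XX}. The closest results there are due to Balka and Keleti \cite{BK}, Ruan and Xiao \cite{RX}, and G\'asp\'ar \cite{Gas}, who study Lipschitz surjections between self-similar sets. In our setting the image has no self-similarity.

The non-minimality statements use the shortcut method of \cite{LDLR}. As in \cite{LS}, our shortcuts do not shorten displacement under a fixed Lipschitz map $\phi$. We apply a prescribed regular map to a whole porous set at every scale, and we only need to rule out geodesics in a fiber of $\phi$ that start at one point.

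In integer dimensions all the minimal spaces above are rectifiable. In dimension $1$ this holds in general, for an elementary reason. In higher integer dimensions we do not settle the general case.

\begin{proposition}\label{p:one}
A BPI space of dimension $1$ that is minimal in looking down is rectifiable.
\end{proposition}

\begin{problem}
Is every minimal BPI space of integer dimension $p\ge2$ rectifiable?
\end{problem}

We use the following facts from \cite[Chapters 7, 9 and 11]{DS}. Looking down is transitive. A weak tangent of a BPI space $X$ is a BPI space on which $X$ looks down. Two BPI spaces with biLipschitz equivalent subsets of positive measure have such subsets of definite size in any pair of balls. By \cite{Kir} and the density theorem, the last fact shows that a BPI space with a rectifiable subset of positive measure is rectifiable.

\begin{proof}[Proof of Proposition \ref{p:one}]
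By these facts it suffices to show that every BPI space $X$ of dimension $1$ looks down on $\R$. If $X$ is uniformly disconnected, we may assume it is ultrametric \cite[Chapter 15]{DS}. Order a compact ball of $X$ so that all smaller balls are intervals. Then $x\mapsto\cH^1(\{y:y\le x\})$ is a Lipschitz map onto an interval. If $X$ is not uniformly disconnected, some weak tangent contains a nontrivial continuum, and a distance function maps it onto an interval.
\end{proof}

\section{Preliminaries}\label{s:prelim}

We work with open balls and complete Ahlfors regular spaces. Constants implicit in $\lesssim$ and $\approx$ never depend on the location or the scale.

A Lipschitz map is \emph{regular} if, for some $N$ and all $r>0$, the preimage of every set of diameter at most $r$ is covered by $N$ sets of diameter at most $r$. A regular map changes $\cH^p$ by at most a bounded factor, and a regular image of a compact Ahlfors $p$-regular space is Ahlfors $p$-regular \cite[Chapter 12]{DS}. The next lemma is a variant of an argument from the same chapter.

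\begin{lemma}\label{l:regular-piece}
Let $A$ be a closed subset of an Ahlfors $p$-regular space and $f:A\to Y$ Lipschitz with $\cH^p(f(A))>0$. Then $f$ is regular on a compact set of positive measure.
\end{lemma}

\begin{proof}
We may assume that $A$ is compact and $Y=f(A)$. Let $\nu=f_*(\cH^p|_A)$ and let $Y_j$ be the closed set of $y$ with $\nu(B(y,r))\le jr^p$ for all $r$. The $5r$-covering lemma gives $\cH^p_\infty(Y\setminus Y_j)\lesssim\nu(Y)/j$. Hence some $Y_j$ has positive measure, and so does $f^{-1}(Y_j)$. By the density theorem there is a compact $A'\subset f^{-1}(Y_j)$ of positive measure with $\cH^p(A\cap B(x,r))\gtrsim r^p$ for $x\in A'$ and $r\le\diam A'$.

Suppose $x_1,\dots,x_n\in A'$ are $r/2$-separated and their images lie in a set of diameter $r$. The sets $A\cap B(x_i,r/4)$ are disjoint and are mapped into a ball of radius $\lesssim r$ centered on $Y_j$. Thus $n\lesssim1$.
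\end{proof}

\subsection{The spaces $\bL(k,M,\lambda)$}

Write $[M]=\{0,\dots,M-1\}$. Let $\cC=\cC(M,\lambda)$ be $[M]^\N$ with $|\xi-\xi'|=\lambda^n$, where $n\ge1$ is the first place at which $\xi$ and $\xi'$ differ. A \emph{level $n$ cylinder} is obtained by fixing the first $n$ digits. Give $\R^k$ the maximum norm, and give $\Pi=[0,1]^k\times\cC$ the maximum metric and the uniform probability measure $\mu$. Then $\Pi$ is Ahlfors $(k+s)$-regular.

We define finite sets $D_n\subset[0,1]$ whose gaps have lengths in $[\lambda^n,2\lambda^n)$. Let $D_0=\{0,1\}$. To get $D_n$, insert in each gap $(a,b)$ of $D_{n-1}$ the points $a+j\lambda^n$ with $j\ge1$ and $a+(j+1)\lambda^n\le b$. Let $W_n=D_n\setminus D_{n-1}$. The sets $W_n$ are pairwise disjoint, and $W_n$ meets every gap of $D_{n-1}$. For $t\in[0,1]^k$ put
\[
\omega_n(t)=\min\big(\lambda^n,\dist(t_1,W_n),\dots,\dist(t_k,W_n)\big),
\]
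and define
\[
\rho((t,\xi),(t',\xi'))=\max\Big(|t-t'|,\ \sup_{n:\,\xi_n\ne\xi_n'}\big(\omega_n(t)+\omega_n(t')\big)\Big).
\]
This is a pseudometric, since it is the supremum of $|t-t'|$ and of the distances between $\omega_n(t)e_{\xi_n}$ and $\omega_n(t')e_{\xi'_n}$ in $\ell_1^M$. Let $\bL=\bL(k,M,\lambda)$ be the associated metric space and $\pi:\Pi\to\bL$ the quotient map. Thus $\pi$ forgets the $n$th digit exactly when a coordinate of $t$ lies in $W_n$.

If $w\in[M]^n$ and each $(a_i,a_i+\lambda^n)$ is a gap of $D_n$, we call
\begin{equation}\label{eq:standard}
S(t,\xi)=(a+\lambda^nt,w\xi)
\end{equation}
a \emph{standard map} of level $n$. We have $\omega_{n+m}(a+\lambda^nt)=\lambda^n\omega_m(t)$, because the points of $W_{n+m}$ outside a gap of $D_n$ are at distance at least $\lambda^{n+m}$ from it. So $S$ induces a similarity of $\bL$ into itself with ratio $\lambda^n$.

\begin{lemma}
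The map $\pi$ is regular, and $\bL$ is a BPI space of dimension $k+s$.
\end{lemma}

\begin{proof}
The map $\pi$ is $2$-Lipschitz. If $\rho((t,\xi),(t',\xi'))<\lambda^n/2$, then $|t-t'|<\lambda^n/2$, and $\xi'_m=\xi_m$ for all $m\le n$ with $\omega_m(t)\ge\lambda^n/2$. As $D_n$ is $\lambda^n$-separated, this excludes at most $k$ values of $m\le n$. Hence $\xi'$ lies in one of at most $M^k$ level $n$ cylinders determined by $(t,\xi)$, and $\pi$ is regular.

Every gap of $D_{n-1}$ begins with a gap of $D_n$ of length $\lambda^n$. So every ball of radius $r\le1$ in $\bL$ contains a copy of $\bL$ scaled by a factor $\approx r$. This gives the BPI property.
\end{proof}

\subsection{Self-similar sets}

Let $E=\bigcup_{i=1}^\ell S_i(E)\subset\R^P$, where the $S_i$ are similarities with ratios $r_i$ and $\sum r_i^p=1$. The open set condition says that there is a nonempty bounded open set $O$ containing the sets $S_i(O)$ disjointly. By \cite{Sch} we may assume that $O$ meets $E$, and then $E\cap O$ is dense in $E$.

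For a word $w$ we use the usual notation $S_w$, $r_w$ and $E_w=S_w(E)$, and we call $E_w$ a \emph{cell}. If neither of $v,w$ is a prefix of the other, then $E_v\cap S_w(O)=\emptyset$ and $\cH^p(E_v\cap E_w)=0$. In particular,
\begin{equation}\label{eq:open}
E\cap S_w(O)=S_w(E\cap O).
\end{equation}
Let $\cW_r$ be the set of minimal words $w$ with $\diam E_w\le r$. A set of diameter $r$ meets boundedly many $E_w$ with $w\in\cW_r$. So the coding map onto $E$ is regular on $\Sigma=\{1,\dots,\ell\}^\N$, where two sequences with longest common prefix $w$ are at distance $r_w$. On both $\Sigma$ and $E$, we write $\mu$ for the normalized Hausdorff measure. Thus $\mu(E_w)=r_w^p$.

\section{Splitting sums}

The two lemmas of this section allow us to fill bins exactly. Let $\one=(1,\dots,1)$.

\begin{lemma}\label{l:split}
Given $N,D,M\in\N$, there is $K\in\N$ so that the following holds for all $d\le D$. Every finite family of vectors in $\{0,\dots,N\}^d$ with sum $MK\one$ can be partitioned into $M$ subfamilies, each with sum $K\one$.
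\end{lemma}

\begin{proof}
Call a family \emph{balanced of weight $q$} if its sum is $q\one$. The multiplicity vectors of the minimal nonempty balanced families form an antichain, so there are finitely many of them by Dickson's lemma. Hence there is $Q=Q(N,D)\ge1$ so that every balanced family is a disjoint union of balanced pieces of weight at most $Q$.

Let $K=Q\cdot Q!$ and decompose the given family in this way. For each $1\le q\le Q$, bundle the pieces of weight $q$ into packets of weight $Q!$ until weight less than $Q!$ remains. The total weight left over is less than $K$, so there are more than $(M-1)Q$ packets. Form $M-1$ subfamilies of $Q$ packets each, and put everything else in the last one.
\end{proof}

\begin{lemma}\label{l:split-field}
Let $m_1,\dots,m_\ell\in\N$ have greatest common divisor $1$, and let $\beta>1$ satisfy $\sum_i\beta^{-m_i}=1$. Let $F\subset\Q(\beta)$ be a finite set of positive numbers. Then there are $K,j\in\N$ so that every finite family of elements of $F$ with sum $b=K\beta^j$ can be partitioned into subfamilies with sums $\beta^{-m_1}b,\dots,\beta^{-m_\ell}b$.
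\end{lemma}

\begin{proof}
The number $\beta$ is an algebraic integer. Every other root $\beta'$ of its equation has $|\beta'|<\beta$, by the triangle inequality and its equality case. Let $\iota:\Q(\beta)\to\mathbb{C}^d$ list all field embeddings, starting with the inclusion. Then $\beta^{-j}\iota(\beta^j)\to e_1=(1,0,\dots,0)$.

A proper $\Q$-subspace of $\Q(\beta)$ lies in the kernel of $x\mapsto\mathrm{Tr}(ax)$ for some $a\ne0$. So the complex span of its image under $\iota$ does not contain $e_1$. As $F$ is finite, there is $\epsilon>0$ so that $e_1$ is at distance more than $2\epsilon\sum_{f\in F}|\iota(f)|$ from the span of $\iota(F')$ whenever $F'\subset F$ does not span $\Q(\beta)$ over $\Q$. Choose $K$ so that $KF$ and $K\Z[\beta]$ lie in the $\Z$-span of every $\Q$-basis contained in $F$. We let $j\to\infty$.

Suppose the family contains $n_f$ copies of $f$. Since $\sum_f(n_f/b)\iota(f)=e_1+o(1)$, the set $\{f:n_f\ge\epsilon b\}$ contains a $\Q$-basis once $j$ is large. For $i<\ell$ put $n_{f,i}=K\lfloor\beta^{-m_i}n_f/K\rfloor$. The error $\beta^{-m_i}b-\sum_fn_{f,i}f$ is an integer combination of this basis. Its image under $\iota$ is
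\[
\iota(\beta^{-m_i}b)-\beta^{-m_i}\iota(b)+O(1)=o(b),
\]
so the coefficients are $o(b)$, uniformly over all families. Add these coefficients to the numbers $n_{f,i}$. Now $\sum_fn_{f,i}f=\beta^{-m_i}b$, and $n_{f,i}=\beta^{-m_i}n_f+o(b)$ for $f$ in the basis. For large $j$ it follows that $n_{f,i}\ge0$ and $\sum_{i<\ell}n_{f,i}\le n_f$ for all $f$. These multiplicities define the first $\ell-1$ subfamilies, and the rest is the last one.
\end{proof}

\section{Constructing return maps}

Let $s<1$ and $p=k+s$, and consider a Lipschitz map on a closed subset of $\bL$ with positive measure image. Composing with $\pi$ and applying Lemma \ref{l:regular-piece}, we get a regular map $f$ from a compact $A_0\subset\Pi$ of positive measure onto a subset $(Y,d)$ of that image. We first reparametrize so that the coordinate $t$ becomes a Lipschitz function on the image.

\begin{lemma}\label{l:straighten}
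There are a compact $A\subset\Pi$ of positive measure and a regular $h:A\to Y$ so that
\begin{equation}\label{eq:height}
|t-t'|\le d(h(t,\xi),h(t',\xi')),\qquad\forall (t,\xi),(t',\xi')\in A.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Embed $Y$ isometrically in $\ell_\infty$ and extend the coordinates $f_j$ of $f$ to uniformly Lipschitz functions on $\R^k\times\cC$. Fix $\xi$. By \cite[Theorem 3.5]{AK}, for almost every $t$ all $f_j(\cdot,\xi)$ are differentiable at $t$ and
\[
\|f(t+rv,\xi)-f(t,\xi)\|=r\sup_j|\nabla f_j(t,\xi)\cdot v|+o(r),\qquad\forall v\in\R^k.
\]
Suppose $t$ is also a density point of the slice $\{t':(t',\xi)\in A_0\}$. Then these gradients span $\R^k$. Otherwise take a unit vector $v$ orthogonal to them all. For any $n$, the slice contains points within $o(r)$ of $t,t+2rv,\dots,t+2nrv$, and their images lie in a set of diameter $o(r)$. For large $n$ this contradicts regularity.

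By Fubini's theorem, almost all of $A_0$ is thus covered by the countably many closed sets
\[
\{(t,\xi)\in A_0: |f_J(t',\xi)-f_J(t,\xi)|\ge|t'-t|/m\ \text{ whenever }|t'-t|\le1/m\},
\]
where $m\in\N$ and $f_J$ is a $k$-tuple of coordinates. Take a compact subset $A_1$ of one of them with positive measure and diameter less than $1/m$. Choose $0<\epsilon\le1$ and $a\in\R^k$ so that $\Psi(t,\xi)=(\epsilon f_J(t,\xi)+a,\xi)$ maps $A_1$ into $\Pi$. On $A_1$ we have
\[
|t-t'|\le m|f_J(t,\xi)-f_J(t',\xi)|\lesssim|f_J(t,\xi)-f_J(t',\xi')|+|\xi-\xi'|,
\]
so $\Psi$ is biLipschitz there. Let $A=\Psi(A_1)$ and $h=f\circ\Psi^{-1}$.
\end{proof}

Call $t$ \emph{generic} if no coordinate of $t$ lies in $\bigcup_nD_n$. After shrinking $A$, we assume that $t$ is generic for all $(t,\xi)\in A$.

Let $\cR_n$ be the set of boxes $I_1\times\dots\times I_k$ whose sides are components of $(0,1)\setminus W_n$. (If $k=0$, there is one box, a point.) Each side contains at most one point of $D_{n-1}$ and has length less than $4\lambda^n$. A generic $t$ lies in a unique box $R_n(t)\in\cR_n$.

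For $R\in\cR_n$, let $\hat R$ be the closed $4\lambda^n$-neighborhood of $R$. We join two level $n$ cylinders $\Gamma,\Gamma'$ by an edge if
\[
d(h(x),h(x'))\le\lambda^n\quad\text{for some }x\in A\cap(\hat R\times\Gamma),\ x'\in A\cap(\hat R\times\Gamma').
\]
An \emph{$R$-cluster} is the union of the cylinders in a component of this graph.

\begin{lemma}\label{l:clusters}
There is $N$ so that, for all $n$ and $R\in\cR_n$, each $R$-cluster consists of at most $N$ level $n$ cylinders. If $m<n$ and $R'\in\cR_m$ meets $R$, then each $R$-cluster lies in an $R'$-cluster.
\end{lemma}

\begin{proof}
Suppose a cluster consists of $q\ge2$ cylinders $\Gamma$. The sets $h(A\cap(\hat R\times\Gamma))$ are nonempty and have diameter $\lesssim\lambda^n$, so their union has diameter $\lesssim q\lambda^n$. As $h$ is regular, its preimage is covered by boundedly many sets of diameter $\lesssim q\lambda^n$. The projection of each of these to $\cC$ meets $\lesssim q^s$ level $n$ cylinders. Hence $q\lesssim q^s$, and $q$ is bounded because $s<1$.

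For the second statement, note that $\hat R\subset\hat R'$ since $8\lambda^n\le4\lambda^m$.
\end{proof}

Let $K$ be given by Lemma \ref{l:split} for $N$, $D=(2M)^k$ and $M$. Choose $n_0$ with $M^{n_0}\ge K$, and a union $\Omega$ of exactly $K$ level $n_0$ cylinders so that $A'=A\cap([0,1]^k\times\Omega)$ has positive measure. From now on we intersect all clusters with $\Omega$.

\begin{lemma}\label{l:labels}
There are functions $a_R:\Omega\to[M]$, for $R\in\cR_n$ and $n>n_0$, so that:
\begin{enumerate}[(i)]
\item $a_R$ is constant on each $R$-cluster;
\item for every generic $t$, every $n\ge n_0$ and all digits $w_{n_0+1},\dots,w_n$, the set
\[
\{\xi\in\Omega: a_{R_m(t)}(\xi)=w_m\text{ for }n_0<m\le n\}
\]
is a union of exactly $K$ level $n$ cylinders.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=n_0$, (ii) is the choice of $\Omega$. Suppose the functions have been defined below level $n$, and fix $R\in\cR_n$. Each side of $R$ contains at most one point of $D_{n-1}$, and that point lies in exactly one $W_m$. This has two consequences as $t$ ranges over the generic points of $R$. First, the sequence $(R_m(t))_{m<n}$ takes $q\le2^k$ values, attained at points $t^1,\dots,t^q$. Second, there is a set $J\subset\{n_0+1,\dots,n-1\}$ with at most $k$ elements so that $R_m(t)$ does not depend on $t$ for the other $m$ in this range.

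Prescribe the values of $a_{R_m(t)}$ for those other $m$, and let $\Omega'\subset\Omega$ be the resulting set. It is a union of $R$-clusters by Lemma \ref{l:clusters}. To each cluster in $\Omega'$ we assign a vector with entries indexed by $(i,u)\in\{1,\dots,q\}\times[M]^J$. The $(i,u)$ entry counts the level $n$ cylinders of the cluster on which $(a_{R_m(t^i)})_{m\in J}=u$.

These vectors have at most $D$ entries, each at most $N$. By (ii) at level $n-1$, their sum is $MK\one$. Lemma \ref{l:split} partitions the clusters of $\Omega'$ into $M$ classes with sum $K\one$ each. Let $a_R$ take a different value on each class. Doing this for every $\Omega'$ defines $a_R$ and gives (ii) for all generic $t\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:laakso} for $s<1$]
For generic $t$ and $\xi\in\Omega$, let $G(t,\xi)=(t,\zeta)$, where $\zeta_m=0$ for $m\le n_0$ and $\zeta_m=a_{R_m(t)}(\xi)$ for $m>n_0$. Lemma \ref{l:labels}(ii) and Fubini's theorem give $G_*\mu\le K\mu$.

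Let $x=(t,\xi)$ and $x'=(t',\xi')$ be points of $A'$ with $d(h(x),h(x'))\le\lambda^n$. We claim that $\rho(G(x),G(x'))\le\lambda^n$. By \eqref{eq:height} we have $|t-t'|\le\lambda^n$. Suppose the $m$th digits of $G(x)$ and $G(x')$ differ. If $m>n$, then $\omega_m(t)+\omega_m(t')\le2\lambda^{n+1}\le\lambda^n$. If $m\le n$, then $R_m(t)\ne R_m(t')$, since otherwise $\xi$ and $\xi'$ would lie in one $R_m(t)$-cluster. So a point of $W_m$ lies between $t_i$ and $t_i'$ for some $i$, and $\omega_m(t)+\omega_m(t')\le|t-t'|\le\lambda^n$. This proves the claim.

As $\diam\bL\le1$, the formula $g(h(x))=\pi(G(x))$ therefore defines a $\lambda^{-1}$-Lipschitz map on the compact set $F=h(A')$. Finally,
\[
0<\mu(A')\le K\mu\big(\pi^{-1}(g(F))\big)\lesssim\cH^p(g(F)).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:lattice}
A self-similar set satisfying Theorem \ref{th:selfsim}(ii) has the return property.
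\end{proposition}

\begin{proof}
Write $r_i=\lambda^{m_i}$, where the $m_i$ have greatest common divisor $1$. Put $r_w=\lambda^{m(w)}$ and $\beta=\lambda^{-p}$. Since the coding map is regular, it suffices to take a regular map $h$ on a compact $A\subset\Sigma$ of positive measure and to map part of $h(A)$ back to $\Sigma$.

The level $n$ cylinders are now those of the minimal words with $m(w)\ge n$. Define level $n$ clusters as above, with $k=0$. A set of diameter $q\lambda^n$ meets $\lesssim q^p$ level $n$ cylinders, so Lemma \ref{l:clusters} holds with the same proof. Hence there is a finite set $F\subset\Q(\beta)$ so that every nonempty union of level $n$ cylinders inside one level $n$ cluster has measure in $\beta^{-n}F$. Let $b=K\beta^j$ be given by Lemma \ref{l:split-field}.

Almost every sequence contains each letter infinitely often. So some word $w_0$ has at least $K$ distinct rearrangements and its cylinder meets $A$ in positive measure. Let $\Omega$ be the union of the cylinders of $K$ rearrangements, including $w_0$, and let $n_0=m(w_0)+j$. Then $\mu(\Omega)=b\beta^{-n_0}$. We intersect all clusters with $\Omega$.

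Starting from $\Omega_\emptyset=\Omega$, we define sets $\Omega_w$ of measure $b\beta^{-n_0-m(w)}$ that are unions of clusters of level $n_0+m(w)$. Given $\Omega_w$, Lemma \ref{l:split-field} distributes these clusters among sets $\Omega_{w1},\dots,\Omega_{w\ell}$ of the required measures. The new sets are also unions of clusters of every later level, so the construction continues.

Let $G:\Omega\to\Sigma$ send each $\Omega_w$ into the cylinder of $w$. Then $G_*\mu=\mu(\Omega)\mu$. Suppose $x,x'\in A\cap\Omega$ and $G(x),G(x')$ have longest common prefix $w$. Then $x$ and $x'$ lie in different clusters of level $n_0+m(w)$, so $d(h(x),h(x'))>\lambda^{n_0}r_w$. Thus $h(x)\mapsto G(x)$ is a Lipschitz map on $h(A\cap\Omega)$, and its image has positive measure.
\end{proof}

\section{Constructing self-similar shortcuts}\label{s:shortcuts}

We turn to non-minimality. Let $(X,\rho)$ be Ahlfors $p$-regular, and let $\phi:X\to\R^k$ be $1$-Lipschitz for some norm, where $k=0$ is allowed. Fix $x_0\in X$ and put $U=B(x_0,4)$. In applications we first rescale the metric. Let $\cG$ be a semigroup of maps $S:U\to U$, and assume the following.
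\begin{enumerate}
\item[(A1)] Each $S\in\cG$ multiplies both $\rho(x,y)$ and $|\phi(x)-\phi(y)|$ by a constant $r_S$, and $S(U)=B(Sx_0,4r_S)$.
\item[(A2)] Each ball $B(x,r)\subset U$ with $r\le1$ contains $S(U)$ for some $S\in\cG$ with $r\lesssim r_S\le r$.
\item[(A3)] There is no isometric embedding $\gamma:[0,1]\to X$ with $\gamma(0)=x_0$ and $\phi\circ\gamma$ constant.
\end{enumerate}

\begin{lemma}\label{l:detour}
There is $0<\eta<1$ with the following property. Let $y_0,\dots,y_n\in B(x_0,1)$ satisfy $\rho(y_0,x_0)\le\eta$ and $\rho(y_n,x_0)\ge1-\eta$. Suppose that $\rho(y_{i-1},y_i)\le\eta$ and $|\phi(y_i)-\phi(x_0)|\le\eta$ for all $i$. Then there are $i\le j$ with
\[
\rho(y_0,y_i)+\rho(y_i,y_j)+\rho(y_j,y_n)\ge1+\eta.
\]
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\eta\to0$. For $0\le t\le1-\eta$, let $\gamma_\eta(t)$ be the first $y_i$ with $\rho(y_i,x_0)\ge t$. Then $t\le\rho(\gamma_\eta(t),x_0)\le t+\eta$. The failure of the conclusion gives $\rho(\gamma_\eta(t),\gamma_\eta(t'))\le|t-t'|+4\eta$. A subsequence converges to a $1$-Lipschitz curve $\gamma$ in a fiber of $\phi$ with $\rho(\gamma(t),x_0)=t$. This contradicts (A3).
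\end{proof}

Put $\delta=\eta/10$ and $\Lambda=3/\delta$. Let $Z\subset B(x_0,\delta)$ be nonempty, compact and \emph{porous}, meaning that each ball of radius $r\le1$ contains a ball of radius $\gtrsim r$ that misses $Z$. By a volume count, finite sets and Ahlfors regular sets of dimension less than $p$ are porous. Let $\psi$ be a regular map from $Z$ to a metric space $(Z',d')$, scaled so that $\psi$ is $1$-Lipschitz, and put
\[
e(z,z')=\max\big(|\phi(z)-\phi(z')|,\,d'(\psi(z),\psi(z'))\big)\le\rho(z,z').
\]
We will install a copy of the pseudometric $e$ at every location and scale.

Let $Q^0=B(x_0,1)$, let $Q^n$ be the open $2^{-n}$-neighborhood of $Q^{n-1}$, and let $Q=\bigcup_nQ^n\subset B(x_0,2)$. By construction,
\begin{equation}\label{eq:cork}
\text{if $x\in\overline Q$ and $r\le1$, then $Q\cap B(x,r)$ contains a ball of radius $\gtrsim r$.}
\end{equation}
In particular, $\overline Q$ is Ahlfors $p$-regular.

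For $n=0,1,\dots$ in turn, select a maximal family of maps $S\in\cG$ with
\[
2^{-n-1}\delta<r_S\le2^{-n}\delta,\qquad B(Sx_0,5r_S)\subset Q\setminus Z,
\]
subject to all sets $S(Q)$ selected so far being pairwise disjoint. Let $\cT$ consist of the identity and all finite compositions of selected maps. The \emph{children} of $T\in\cT$ are the maps $TS$ with $S$ selected. We write $Q_T=T(Q)$, $Z_T=T(Z)$ and $B_T=B(Tx_0,r_T)$, so that $Z_T\subset B_T\subset Q_T$.

If $S\ne T$ in $\cT$ satisfy $r_T\le r_S$ and $Q_T\cap Q_S\ne\emptyset$, then $T$ is a descendant of $S$, and so
\begin{equation}\label{eq:sparse}
r_T\le\delta r_S\qquad\text{and}\qquad Q_T\cap Z_S=\emptyset.
\end{equation}
In particular, the sets $Z_T$ are pairwise disjoint.

\begin{lemma}\label{l:dense}
If $x\in\overline Q$ and $r\le1$, then $B(x,r)$ contains $T(U)$ for some $T\in\cT$ with $r\lesssim r_T\le r$.
\end{lemma}

\begin{proof}
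We first claim that a ball of radius $r\le r_T$ contained in $Q_T$ meets $Q_{T'}$ for a child $T'$ of $T$ with $r_{T'}\gtrsim r$. By (A1) we may assume that $T$ is the identity. By porosity and (A2), the ball contains $S(U)$ for some $S\in\cG$ with $r\lesssim r_S\le\delta$ and $B(Sx_0,5r_S)\subset Q\setminus Z$. By maximality, $S(Q)$ meets $Q_{T'}$ for a selected $T'$ with $r_{T'}>r_S/2$. This proves the claim.

By \eqref{eq:cork} and a change of $r$, it suffices to take $B(x,r)\subset Q$ and find $T\in\cT$ with $r\lesssim r_T\le r$ and $Q_T\cap B(x,2r)\ne\emptyset$. Choose $S\in\cT$ with $r_S$ minimal subject to $B(x,r)\subset Q_S$ and $r_S\ge r$. Let $S'$ be the child given by the claim. If $r_{S'}\le r$, we are done.

Otherwise $B(x,r)$ meets both $Q_{S'}$ and its complement. By \eqref{eq:cork} and the claim, $B(x,2r)$ meets $Q_T$ for a child $T$ of $S'$ with $r_T\gtrsim r$. Since $B(Tx_0,5r_T)\subset Q_{S'}$, we get $5r_T\le2r_T+3r$. Hence $r_T\le r$.
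\end{proof}

Define a cost by $c(Tz,Tz')=r_Te(z,z')$ for $T\in\cT$ and $z,z'\in Z$, and by $c=\rho$ on all other pairs. By (A1),
\begin{equation}\label{eq:cost}
|\phi(x)-\phi(y)|\le c(x,y)\le\rho(x,y).
\end{equation}
As in \cite{LDLR}, an \emph{itinerary} $\x$ is a finite sequence in $X$, and its cost $c(\x)$ is the sum of the costs of its steps. Let $d(x,y)$ be the infimum of the costs of itineraries from $x$ to $y$. Let $q$ be the quotient map from $X$ to the metric space associated with $d$, and put $Y=q(\overline Q)$.

\section{Regularity of the new metric}

The notation of Section \ref{s:shortcuts} remains in force. Our aim is the following.

\begin{proposition}\label{p:BPI}
The map $q$ is regular, and $Y$ is a BPI space of dimension $p$.
\end{proposition}

We say that $\x$ \emph{uses} $T\in\cT$ if two consecutive points of $\x$ lie in $Z_T$. Let $r_\x(x)$ be the largest $r_T$ such that $\x$ uses $T$ and $x\in B_T$, or $0$ if there is no such $T$. We write $\x[a,b]$ for the part of $\x$ between two of its entries.

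\begin{lemma}\label{l:itinerary}
Every itinerary $\x$ from $x$ to $y$ satisfies $\rho(x,y)\le\Lambda c(\x)+r_\x(x)+r_\x(y)$.
\end{lemma}

\begin{proof}
We induct on the number of elements of $\cT$ that are used. If there are none, this is the triangle inequality. Otherwise let $S$ be a used element with $r=r_S$ maximal. Let $z$ be the first point of $\x$ in $Z_S$, and let $\y=\x[x,z]$. We will show that
\begin{equation}\label{eq:half}
\rho(x,Sx_0)\le\Lambda c(\y)+r_\x(x).
\end{equation}
Adding the same estimate for the reversed itinerary then proves the lemma.

If $x\in B_S$, then \eqref{eq:half} is clear. Otherwise let $a$ be the last point of $\y$ outside $B_S$, let $a'$ be the next point, and put $\kappa=c(\y[a,z])$. As $\y$ does not use $S$, the inductive hypothesis applies to all its parts. By \eqref{eq:sparse}, we have $r_\y\le\delta r$ on $B_S$ and $r_\y(z)=0$. Every step of $\y[a,z]$ has an endpoint in $B_S$. So either its length equals its cost, or it lies in some $Z_T$ with $r_T\le\delta r$. In both cases its length is at most $\max(\kappa,\delta r)$.

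First suppose $\kappa\ge\delta r$. Since $r_\y(a)\le r$,
\[
\rho(x,Sx_0)\le\rho(x,a)+\kappa+r\le\Lambda c(\y[x,a])+r_\x(x)+\kappa+2r.
\]
This gives \eqref{eq:half}, because $\kappa+2r\le\Lambda\kappa$.

Now suppose $\kappa<\delta r$. Then $\rho(a',Sx_0)\ge(1-\delta)r$. By \eqref{eq:cost}, $\phi$ stays within $2\delta r$ of $\phi(Sx_0)$ along $\y[a',z]$. So Lemma \ref{l:detour} applies to the reverse of $S^{-1}(\y[a',z])$. The inductive hypothesis for the three resulting parts gives
\[
(1+10\delta)r\le\Lambda c(\y[a',z])+5\delta r.
\]
Therefore
\[
\rho(x,Sx_0)\le\rho(x,a')+r\le\Lambda c(\y[x,a'])+r_\x(x)+(1+\delta)r\le\Lambda c(\y)+r_\x(x).\qedhere
\]
\end{proof}

\begin{corollary}\label{c:escape}
For $S\in\cT$, every itinerary from $Z_S$ to $X\setminus B_S$ costs at least $r_S/(2\Lambda)$.
\end{corollary}

\begin{proof}
Stop at the first point outside $B_S$, and start at the last earlier point of $Z_S$. By \eqref{eq:sparse}, the remaining itinerary $\x$ uses only proper descendants of $S$. Lemma \ref{l:itinerary} gives $(1-\delta)r_S\le\Lambda c(\x)+\delta r_S$.
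\end{proof}

\begin{proof}[Proof of Proposition \ref{p:BPI}]
Fix a ball $B_d(x,r)$, and call $S\in\cT$ \emph{large} if $r_S\ge4\Lambda r$. At most one large $S$ has $Z_S\cap B_d(x,r)\ne\emptyset$. Indeed, if $T$ were another, say with $r_T\le r_S$, then an itinerary of cost less than $2r$ would join $Z_T$ to $Z_S\subset X\setminus B_T$. This contradicts Corollary \ref{c:escape}.

Take an itinerary from $x$ to $y$ of cost less than $r$. All its points lie in $B_d(x,r)$. By Lemma \ref{l:itinerary}, the endpoints of any part that uses no large element are at $\rho$-distance at most $9\Lambda r$. So either $\rho(x,y)\le9\Lambda r$, or the itinerary meets $Z_S$ for the unique large $S$ above.

In the second case, let $z_1,\dots,z_n$ be its successive points in $Z_S$. Then $\rho(x,z_1)$ and $\rho(z_n,y)$ are at most $9\Lambda r$. The part $\y$ from $z_i$ to $z_{i+1}$ is either a single step or uses no large element. In the latter case $r_\y$ vanishes on $Z_S$ by \eqref{eq:sparse}. Either way $c(z_i,z_{i+1})\le\Lambda c(\y)$. Since $c$ is a pseudometric on $Z_S$, we get $c(z_1,z_n)\le\Lambda r$.

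As $y$ varies, the points $z_n$ therefore lie in a subset of $Z_S$ of $c$-diameter at most $20\Lambda r$. Since $\psi$ is regular, this subset is covered by boundedly many sets of $\rho$-diameter $\lesssim r$. The same is then true of $B_d(x,r)$. As $X$ is doubling, $q$ is regular, and so $Y$ is Ahlfors $p$-regular.

Let $D$ be a closed $\rho$-ball of radius $1/(10\Lambda)$ centered on $Z$, and let $x,y\in D$ and $S\in\cT$. By Corollary \ref{c:escape}, an itinerary from $Sx$ to $Sy$ of cost at most $\rho(Sx,Sy)$ stays in $B_S$. This includes the case where $S$ is the identity. On $B(x_0,1)$ the map $S$ multiplies costs by $r_S$, so $d(Sx,Sy)=r_Sd(x,y)$. By Lemma \ref{l:dense}, every ball of radius $r\le1$ in $Y$ contains a copy of $q(D)$ scaled by a factor $\approx r$. Hence $Y$ is a BPI space.
\end{proof}

\subsection{Blowing up}\label{s:blowup}

Suppose that $X$ is a minimal BPI space. It looks down on $Y$ through $q$, so $Y$ looks down on $X$. By Lemma \ref{l:regular-piece}, there are a compact $A\subset\overline Q$ of positive measure and a regular map $h:A\to X$ with
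\begin{equation}\label{eq:h}
\rho(h(x),h(y))\lesssim d(x,y),\qquad\forall x,y\in A.
\end{equation}

Let $x$ be a density point of $A$. Lemma \ref{l:dense} gives $T_j\in\cT$ with ratios $\epsilon_j\to0$ and $\rho(T_jx_0,x)\lesssim\epsilon_j$. The sets $T_j^{-1}(A)$ become dense in $U$. Along a subsequence, $(X,\rho/\epsilon_j,h(x))$ has a pointed Gromov--Hausdorff limit $(X_\infty,\rho_\infty)$, and $(\phi-\phi(h(x)))/\epsilon_j$ has a limit $\phi_\infty$. The maps $h\circ T_j$ have a limit $H:U\to X_\infty$.

Regularity is a bound on the size of separated sets with nearby images, so it passes to $H$. Approximating points of $T_j(Z)$ by points of $A$ in \eqref{eq:h}, we also get
\begin{equation}\label{eq:H}
\rho_\infty(H(z),H(z'))\lesssim e(z,z'),\qquad\forall z,z'\in Z.
\end{equation}

\section{Proofs of Theorems \ref{th:laakso}, \ref{th:selfsim} and \ref{th:groups}}

Only the non-minimality statements remain. In each case we assume that the space is minimal, and choose $Z$ and $\psi$ so that Section \ref{s:blowup} leads to a contradiction.

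\subsection{Homogeneous groups and the spaces $\bL$ with $s\ge1$}

Let $\cC_1=\cC(M,1/M)$, with $M=2$ in the case of groups. The map $u(\xi)=\sum_n\xi_nM^{-n}$ is regular from $\cC_1$ onto $[0,1]$. In both settings we check (A1)--(A3), and we find two parallel biLipschitz embeddings $z,z':\cC_1\to B(x_0,\delta)$ into different fibers of $\phi$.

\smallskip
\emph{Groups.} A homogeneous group $G$ is a simply connected Lie group with Lie algebra $\g=\bigoplus_{\tau\ge1}\g_\tau$, where $[\g_\sigma,\g_\tau]\subset\g_{\sigma+\tau}$. A homogeneous distance is a left-invariant metric, inducing the usual topology, that is multiplied by $r$ under the dilation acting as $r^\tau$ on $\g_\tau$. If $\g=\g_1$, then $G$ is a normed space and Lemma \ref{l:kirchheim} applies. So assume $\g\ne\g_1$. Then $p=\sum\tau\dim\g_\tau>1$.

Let $\phi:G\to\g_1$ be the projection homomorphism, with $\g_1$ normed so that $\phi$ is $1$-Lipschitz. Let $x_0$ be the identity. Compositions of left translations and dilations give (A1) and (A2). They also allow us to identify $(X_\infty,\phi_\infty)$ with $(G,\phi)$. Let $\tau_0>1$ be the smallest weight of $\ker\phi$. By \cite{HS}, this subgroup has a homogeneous distance $\rho'$ for the weights $\tau/\tau_0$, and $\rho\approx(\rho')^{1/\tau_0}$ on it. So Lipschitz curves in fibers of $\phi$ are constant.

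Take a nonzero vector $X_*$ of the largest weight $\tau>1$. It is central. For small $\epsilon>0$ and a small nonzero $v\in\g_1$, put
\[
z(\xi)=\exp\Big(\epsilon\sum_n\xi_n2^{-n\tau}X_*\Big),\qquad z'(\xi)=z(\xi)\exp(v).
\]
If $\g_1=0$, we omit $z'$.

\smallskip
\emph{The spaces $\bL$.} Let $\phi(\pi(t,\xi))=t$, $t^0=(\lambda,\dots,\lambda)$ and $x_0=\pi(t^0,0^\infty)$. Before rescaling, let $U=B(x_0,\lambda)$. For a standard map \eqref{eq:standard} of level $n$, we have $\omega_m(a+\lambda^nt^0)\ge\lambda^{n+1}$ for $m\le n$. Hence $S(U)=B(Sx_0,\lambda^{n+1})$, and the standard maps with $S(U)\subset U$ give (A1) and (A2).

The fibers of $\phi$ are ultrametric. Since $\rho((t,\xi),(t',\xi))=|t-t'|$, the fibers of $\phi_\infty$ are limits of rescaled fibers of $\phi$, and so they are ultrametric too.

Fix a large $m$ and let $v=\lambda^me_1$. All coordinates of $t^0$ and $t^0+v$ lie in $D_m$, so $\omega_n=\lambda^n$ at both points for $n>m$. For $\xi\in\cC_1$, let $\tilde\xi$ have the digit $\xi_j$ in place $m+\lceil sj\rceil$ and zeros elsewhere. These places are distinct because $s\ge1$, and $\lambda^{\lceil sj\rceil}\approx M^{-j}$. Put $z(\xi)=\pi(t^0,\tilde\xi)$ and $z'(\xi)=\pi(t^0+v,\tilde\xi)$.

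\begin{proof}[Proof of Theorem \ref{th:groups} and of Theorem \ref{th:laakso} for $s\ge1$]
Let $\sigma$ be the isometry of $\cC_1$ that replaces $\xi_n$ by $M-1-\xi_n$ for even $n$. Let $Z=z(\cC_1)\cup z'(\cC_1)$, which has dimension $1<p$. Define $\psi$ by $\psi\circ z=u$ and $\psi\circ z'=u\circ\sigma$.

Extend $\phi\circ h$ to a Lipschitz map on $X$. Its derivative in the direction $v$ exists almost everywhere and is bounded. (For $\bL$, note that $\pi$ is injective off a null set.) We blow up at a Lebesgue point of this derivative. The rescaled derivatives converge to a constant in $L^1(U)$. Integrating in the direction $v$ and using continuity, we find that
\begin{equation}\label{eq:parallel}
\phi_\infty(H(z'(\xi)))-\phi_\infty(H(z(\xi)))\quad\text{does not depend on $\xi$.}
\end{equation}

By \eqref{eq:H}, we have $H\circ z=\gamma\circ u$ for a Lipschitz curve $\gamma:[0,1]\to X_\infty$. For a word $w$ of even length $n$, consider
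\[
\xi=w\,0\,(0,M-1)^\infty,\qquad\xi'=w\,1\,(M-1,0)^\infty.
\]
Then $u(\sigma\xi)=u(\sigma\xi')$, so $H(z'(\xi))=H(z'(\xi'))$. By \eqref{eq:parallel}, $\phi_\infty\circ\gamma$ takes equal values at $u(\xi)$ and $u(\xi')$. These points lie in the interval of length $M^{-n}$ determined by $w$, and they are more than $M^{-n-1}$ apart. So the derivative of $\phi_\infty\circ\gamma$ vanishes wherever it exists, and $\gamma$ lies in a fiber of $\phi_\infty$. (If $\g_1=0$, this is automatic.) Hence $\gamma$ is constant. Then $H$ is constant on the infinite set $z(\cC_1)$, which contradicts its regularity.
\end{proof}

\subsection{Self-similar sets with $p\ge1$}

The case $p=1$ is covered by Proposition \ref{p:one}. Let $E$ be unrectifiable with $p>1$.

Say that $E$ is \emph{$V$-invariant in} a Euclidean ball $B$ if $(x+V)\cap B\subset E$ for all $x\in E\cap B$. Choose a subspace $V$ of maximal dimension $k$ for which this holds in some ball $B\subset O$ centered on $E$. Then $k<p$, as $E$ has no rectifiable subset of positive measure. Let $\phi$ be the orthogonal projection onto $V$.

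Invariance under two subspaces near a point implies invariance under their sum in a smaller ball. So by \eqref{eq:open} and maximality, the linear part of $S_w$ preserves $V$ whenever $S_w(B)\subset B$. Hence, for any $x_0\in E\cap B$ and any small ball $U$ of $E$ around it, the maps $S_w$ with $S_w(B)\subset B$ and $S_w(U)\subset U$ satisfy (A1) and (A2). The next lemma gives (A3).

\begin{lemma}
Some $x_0\in E\cap B$ is not an endpoint of any nontrivial segment in $E$ orthogonal to $V$.
\end{lemma}

\begin{proof}
Let $I$ be $[0,\infty)$ or $\R$. Suppose that each $x$ in a positive measure subset of $E\cap B$ has a unit vector $v_x\perp V$ with $x+tv_x\in E$ for all small $t\in I$. We claim that there is a unit vector $v\perp V$ with $(x+Iv)\cap B\subset E$ for all $x\in E\cap B$.

Given $j$, pass to a compact subset $F$ of positive measure on which $v_x$ can be chosen within $1/j$ of a fixed vector, with the range of $t$ uniform. Near a density point of $F$, choose a long word $w$ with $S_w(B)\subset B$ for which $S_w^{-1}(F)$ is $1/j$-dense in $E\cap B$. Pull the segments back by $S_w$, using \eqref{eq:open}. Letting $j\to\infty$ along a subsequence proves the claim.

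If the lemma fails, the claim applies with $I=[0,\infty)$ and gives a vector $v$. The translate of $E\cap\frac12B$ by a small positive multiple of $v$ then satisfies the hypothesis of the claim with $I=\R$. The resulting invariance contradicts the maximality of $V$.
\end{proof}

Let $m$ be a large integer and $\bL'=\bL(1,2,1/m)$. We construct a set $Z\subset E\cap B(x_0,\delta)$ that is Ahlfors regular of dimension $1+\log2/\log m<p$, and a regular surjection $\psi:Z\to\bL'$ with $e(z,z')\approx\rho(\psi(z),\psi(z'))$.

Suppose $k=0$. Every ball of radius $r$ in $E$ contains $\gtrsim m^p$ balls of radius $r/m$ at mutual distances at least $r/m$. For large $m$ there are at least $2m$ of them. Iterating, we get a biLipschitz copy $Z$ of $\cC(2m,1/m)=\cC(m,1/m)\times\cC(2,1/m)$. Let $\psi(\xi,\xi')=\pi(\sum_n\xi_nm^{-n},\xi')$.

Suppose $k\ge1$. Near $x_0$, the set $E$ is the product of $V$ and the slice $E\cap(x_0+V^\perp)$. The same count in the slice gives $\gtrsim m^{p-k}$ balls, so the slice contains a biLipschitz copy of $\cC(2,1/m)$. Its product with a short segment in $V$ is a biLipschitz copy $Z$ of $[0,1]\times\cC(2,1/m)$. Let $\psi=\pi$.

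We may take $X_\infty\subset\R^P$. By \eqref{eq:H}, we have $H|_Z=H'\circ\psi$ for a Lipschitz $H':\bL'\to\R^P$, and $H'$ is regular because $H$ is. The usual differentiation argument for Laakso spaces rules this out. Blow up $H'$ by standard maps at a Lebesgue point of $\partial_t(H'\circ\pi)$. The limit is a regular map on $\bL'$ of the form $\pi(t,\xi)\mapsto tv+b(\xi)$. Taking $t\in W_n$ shows that $b$ does not depend on the $n$th digit. As $b$ is continuous, it is constant. So the limit map has image in a line, which is impossible since $\bL'$ has dimension greater than $1$. Thus $E$ is not minimal.

\subsection{Self-similar sets with $p<1$}

In view of Proposition \ref{p:lattice}, we may assume that $\log r_1/\log r_2$ is irrational. We first produce an exact linear relation between measures, in the spirit of Cooper and Pignataro \cite{CP}; see also \cite{RX,Gas}. We then use the following form of the unit equation theorem \cite{ESS}.

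\begin{theorem}\label{th:unit}
Let $\Gamma$ be a finitely generated subgroup of $\R^*$ and $n\in\N$. Consider all relations $\gamma_1+\dots+\gamma_n=0$ with $\gamma_i\in\Gamma$ in which no proper nonempty subsum vanishes. Then the ratios $\gamma_i/\gamma_j$ take only finitely many values.
\end{theorem}

An \emph{$r$-component} of $E$ is a maximal subset connected by chains with steps at most $r$. If it consists of $n$ cells from $\cW_r$, then its diameter is $\lesssim nr$, so $n\lesssim n^p$. Thus $n\le N$ for some $N$ independent of $r$.

As $E$ is totally disconnected, (A1)--(A3) hold with $\phi=0$ at any $x_0\in E\cap O$, with $\cG$ consisting of maps $S_w$. Take $w_0$ with $E_{w_0}\subset B(x_0,\delta)$. Let $Z$ consist of the points with addresses $w_0(12^i)^\infty$ for $0\le i\le N$, where $2^i$ denotes $i$ copies of the letter $2$. Let $\psi$ be constant. Take $h:A\to E$ as in \eqref{eq:h}, and extend it to a Lipschitz map $E\to\R^P$.

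\begin{lemma}\label{l:linear}
There are Lipschitz maps $H_1,\dots,H_n:E\to\R^P$ and positive numbers $c_0,\dots,c_n$ with
\begin{equation}\label{eq:linear}
c_0\,\mu=\sum_{l=1}^nc_l\,(H_l)_*\mu\quad\text{on }O,
\end{equation}
and there is a word $u$ so that $H_1$ maps $S_u(Z)$ to a single point $y_*\in O$.
\end{lemma}

\begin{proof}
As $h$ is regular on $A$, we have $h_*(\mu|_A)=\theta\mu$ with $\theta$ bounded. Take a compact $A'\subset A$ on which the density ratios of $A$ tend to $1$ uniformly. We make $\mu(A\setminus A')$ so small that $\{\theta>0\}\setminus h(A\setminus A')$ has positive measure. In this set, pick a Lebesgue point $y$ of $\theta$ at which $h_*(\mu|_{A\setminus A'})$ has density zero. Put $c_0=\theta(y)$.

Choose cells $E_{w_j}\ni y$ with diameters $\epsilon_j\to0$. By regularity, $A'\cap h^{-1}(E_{w_j})$ meets boundedly many cells from $\cW_{\epsilon_j}$. Call their words $v_{j,1},\dots,v_{j,n}$. Along a subsequence, $n$ is constant, the maps $H_{j,l}=S_{w_j}^{-1}\circ h\circ S_{v_{j,l}}$ converge uniformly to Lipschitz maps $H_l$, and $(r_{v_{j,l}}/r_{w_j})^p\to c_l>0$.

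For $\chi\in C_c(O)$ we compute $\int_A\chi\circ S_{w_j}^{-1}\circ h\,d\mu$ in two ways. By \eqref{eq:open} and the choice of $y$, it equals $c_0r_{w_j}^p\int\chi\,d\mu+o(\epsilon_j^p)$. On the other hand, outside the cells $E_{v_{j,l}}$ only $A\setminus A'$ contributes, and it contributes $o(\epsilon_j^p)$. Also $\mu(E_{v_{j,l}}\setminus A)=o(\epsilon_j^p)$, since these cells meet $A'$. So the integral equals $\sum_lr_{v_{j,l}}^p\int\chi\circ H_{j,l}\,d\mu+o(\epsilon_j^p)$. This proves \eqref{eq:linear}.

In particular, some $H_l$, say $H_1$, maps the closure of a small ball $B'$ of $E$, centered in $E\cap O$, into $O$. By \eqref{eq:open}, $S_{v_{j,1}}(B')$ is a ball of $E$, and its center is within $o(\epsilon_j)$ of $A\subset\overline Q$. By Lemma \ref{l:dense} it contains $S_{u_j}(U)$ for some $S_{u_j}\in\cT$ with $\epsilon_j\lesssim r_{u_j}<r_{v_{j,1}}$. As $E_{u_j}$ meets $S_{v_{j,1}}(O)$, the word $v_{j,1}$ is a prefix of $u_j$. The remaining suffix has bounded length, so along a subsequence it is a fixed word $u$.

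Finally, $S_{u_j}(Z)$ has $d$-diameter zero and lies within $o(\epsilon_j)$ of $A$. By \eqref{eq:h}, $H_1$ is constant on $S_u(Z)\subset B'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:selfsim}]
By \eqref{eq:linear}, we have $H_l(E)\cap O\subset E$ for all $l$. Let $L$ be a common Lipschitz constant of the $H_l$, and let $D$ be the $r$-component of $E$ containing $y_*$. For small $r$, the closed $r$-neighborhood of $D$ lies in $O$. So for $v\in\cW_{r/L}$, the set $H_l(E_v)$ is either contained in $D$ or disjoint from it. Evaluating \eqref{eq:linear} on $D$ gives
\begin{equation}\label{eq:relation}
\sum_{\substack{w\in\cW_r\\ E_w\subset D}}c_0r_w^p-\sum_{l=1}^n\ \sum_{\substack{v\in\cW_{r/L}\\ H_l(E_v)\subset D}}c_lr_v^p=0.
\end{equation}
There are at most $N$ positive terms. All terms have size $\approx r^p$, so their total number is bounded. They lie in the group generated by $-1$, the $c_l$ and the $r_i^p$.

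For $0\le i\le N$, let $v_i\in\cW_{r/L}$ be the prefix of $uw_0(12^i)^\infty$. For small $r$ these words are distinct, and each contributes a term $-c_1r_{v_i}^p$ to \eqref{eq:relation}. Split \eqref{eq:relation} into minimal vanishing subsums. Each contains a positive term, so there are at most $N$ of them. Two of our $N+1$ terms therefore lie in the same subsum. By Theorem \ref{th:unit}, there are $i\ne j$ for which $r_{v_i}/r_{v_j}$ belongs to a finite set independent of $r$.

But $r_{v_i}=r_{uw_0}r_1^{a_i}r_2^{b_i}$, where $a_i\to\infty$ and $b_i/a_i\to i$ as $r\to0$. So for $i\ne j$, the vector $(a_i-a_j,b_i-b_j)$ leaves every finite subset of $\Z^2$. Since $\log r_1/\log r_2$ is irrational, $r_{v_i}/r_{v_j}$ leaves every finite set. This contradiction shows that $E$ is not minimal.
\end{proof}

\end{document}
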